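\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,fullpage,natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\var{\text{var}}
\def\cov{\text{cov}}
\def\tr{\text{tr}}
\def\plim{\text{plim}}
\def\E{\mathbb E}
\def\dconv{\stackrel{d}{\longrightarrow}}

\begin{document}

\title{Optimal Time Compression for Estimating Long-Run Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cross-section regression in time-averaged I(1) data estimates a long-run coefficient at rate $\sqrt NT$ if the regressor is strictly exogenous and there are no fixed effects. Existing estimators that dispense with these conditions have centered normal limits when $N$ grows more slowly than $T^2$. We determine what is possible for all relative sizes of $N$ and $T$, allowing fixed effects, endogeneity and unknown unit-specific dynamics. If $r(h)$ bounds the tail of the impulse responses from lag $h$ onward, the minimax rate is $\min_{1\le K\le T}\{N^{-1/2}+r(T-K)\}/K$. One instrumented regression in long differences attains it. A regular $\sqrt NT$-consistent, asymptotically normal estimator exists if and only if $\sqrt N r(aT)\to0$ for some $a<1$, which under geometric decay allows $N$ to be exponential in $T$. Throughout this range we find the smallest asymptotic variance and an estimator that attains it. If the regressor has individual intercepts and its root is only known to be near one, no estimator converges faster than $N^{1/4}T$.
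\end{abstract}

\section{Introduction}

Applied researchers often reduce a panel to a single cross section, by averaging or by long differencing, before estimating a long-run relation.\footnote{See \citet{djo} and \citet{be} for long differences, and \citet{ps} and \citet{madsen} for early theory on cross-section regressions with integrated data.} \citet{ng} call such data \emph{time compressed}. Their main result, Proposition 1, shows that least squares in full-sample averages of I(1) data is $\sqrt NT$ consistent and asymptotically normal, with ordinary cross-section standard errors. It assumes a static model, strict exogeneity and no fixed effects. Does the conclusion survive without these assumptions? How short can the panel be? Which compression is best, and could any other use of the panel do better?

The closest answers come from the literature on panel cointegration. Fully modified and dynamic least squares reach the rate $\sqrt NT$ when $T$ is large relative to $N$ \citep{pm,kc,ms}. The pooled Bewley estimator of \citet{cps23} and the estimator built from sub-sample averages in \citet{cps25} have centered normal limits when $N\asymp T^d$ with $d<2$, under geometrically decaying dynamics. To our knowledge this is the widest range established with unknown heterogeneous dynamics. We show that $N\asymp T^2$ is a barrier for least squares under every choice of weights, but that it can be crossed by compressing the regressor a second time to form an instrument.

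We obtain three results. First, Proposition \ref{p:rate} gives the minimax rate as an explicit function of $N$, $T$ and the decay of the short-run dynamics. The lower bound covers all estimators that use the full panel. The upper bound comes from a long-difference regression whose instrument is the growth of the regressor \emph{within} the two averaging windows. Its usual $t$ statistic is standard normal in the limit (Proposition \ref{p:clt}). Second, Proposition \ref{p:eff} gives a necessary and sufficient condition for centered normal estimation at rate $\sqrt NT$, and the exact efficiency bound whenever the condition holds. Under geometric decay, the requirement $N=o(T^2)$ is replaced by a sharp threshold for $(\log N)/T$. The bound is attained even though each unit has its own unknown long-run covariance matrix. Third, Proposition \ref{p:ltu} shows that these rates rely on knowing that the root is one.

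Several ingredients are borrowed. Building internal instruments from the stationarity of a nuisance covariance goes back to \citet{gh}; see \citet{hy} for a recent fixed-$T$ use of covariance restrictions. \citet{msj} select internal instruments by a Frobenius projection under zero restrictions on individual entries. We use the same device with restrictions on diagonal sums. Our efficient estimator also uses the long-run endogeneity correction of \citet{ph}. That long-run parameters cannot be learned without restricting the tail of the lag distribution is a theme of \citet{sims}, \citet{faust} and \citet{potscher}. Our lower bounds quantify it for panels.

Section 2 sets out the model and the limits of least squares. Section 3 introduces the instruments. Sections 4 and 5 treat the optimal rate and the optimal variance, and Section 6 considers roots near unity. Section 7 concludes, and the proofs are in the Appendix.

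\section{Compression with Fixed Effects and Endogeneity}

\subsection{The Model}

For $i=1,\ldots,N$ we observe $x_{i0},\ldots,x_{iT}$ and $y_{i1},\ldots,y_{iT}$, where
\begin{equation}\label{model}
y_{it}=\alpha_i+\beta x_{it}+e_{it},\qquad \Delta x_{it}=u_{it},\qquad
z_{it}=\begin{pmatrix}u_{it}\\ e_{it}\end{pmatrix}=\sum_{j\ge0}C_{ij}\epsilon_{i,t-j}.
\end{equation}
The effects $\alpha_i$ and initial values $x_{i0}$ are unrestricted and may depend on the shocks. Write $C_i(\zeta)=\sum_jC_{ij}\zeta^j$. The long-run covariance matrix $\Omega_i=C_i(1)C_i(1)'$ has entries $\omega^2_{u,i}$, $\omega_{ue,i}$ and $\omega^2_{e,i}$.

Fix an integer $p\ge2$, numbers $q>2$ and $\sigma>0$, and a bound $\kappa$ large enough for normal shocks to satisfy A.(i) below. Fix also a non-increasing sequence $r(h)\to0$ with $r_0=r(0)>\sigma$. For real $h$, let $r(h)=r(\lfloor h\rfloor)$. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm.

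\paragraph{Assumption A:} (i) The $\epsilon_{it}\in\mathbb R^p$ are independent over $i$ and $t$, with mean zero, variance $I_p$ and $\E\|\epsilon_{it}\|^{2q}\le\kappa$; (ii) the $C_{ij}$ are non-random and $\sum_{j\ge h}\|C_{ij}\|\le r(h)$ for all $i$ and $h\ge0$; (iii) $\bar\omega_u^2=N^{-1}\sum_i\omega^2_{u,i}\ge\sigma^2$.

\medskip

The error may be correlated with $u_{it}$ at all leads and lags, differently for each unit. This covers the stationary solutions of distributed lag and error-correction models with a common long-run multiplier $\beta$. Condition (iii) asks for a stochastic trend only on average, so some units may have a stationary regressor.

\subsection{The Limits of Least Squares}

Consider any weights $w(t)$, not all zero and of any sign. Let $\tilde X_i=\sum_{t=1}^Tw(t)x_{it}$, define $\tilde Y_i$ likewise, and put $\phi_s=\sum_{t\ge s}w(t)$.

\begin{lemma}\label{l:ls}
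Let $z_{it}$ be i.i.d.\ over $i$ and $t$ with $\var(u_{it})=\sigma_u^2>0$ and $\cov(u_{it},e_{it})=\sigma_{ue}$, and let $\alpha_i=x_{i0}=0$. The least squares slope of $\tilde Y_i$ on $\tilde X_i$ satisfies
\[
\plim_{N\to\infty}\hat\beta-\beta=\frac{\sigma_{ue}}{2\sigma_u^2}\cdot\frac{\phi_1^2+\sum_tw(t)^2}{\sum_s\phi_s^2}.
\]
The last ratio is at least $1/T^2$. It is at least $1/T$ if the weights are non-negative.
\end{lemma}

Under endogeneity, averaging therefore has a bias at least of order $1/T$, which is never negligible at rate $\sqrt NT$.\footnote{This qualifies Section 5.1 and Proposition 2(ii) of \citet{ng}. For example, let $y_{it}=x_{i,t-1}+v_{it}$ with $v_{it}$ independent noise, so that $\beta=1$ and $e_{it}=v_{it}-u_{it}$. Full-sample averaging has bias $-3/(2T+1)$. This vanishes with $T$, as they note, but it diverges once multiplied by $\sqrt NT$.} Signed weights can reduce the bias to order $1/T^2$ but no further, and that is negligible only if $N=o(T^2)$.

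\section{A Class of Instrumented Compression Schemes}

Let $u_i,x_i,y_i,e_i$ stack the dates $1,\ldots,T$. For a $T\times T$ matrix $A$, consider the estimator
\[
\sum_iu_i'Ay_i\Big/\sum_iu_i'Ax_i .
\]
Row $s$ of $A$ compresses the levels, and $u_{is}=\Delta x_{is}$ instruments the resulting cross section. If $A$ has rank one, this is a single cross-section IV regression. Define
\[
d_A(h)=\sum_{t-s=h}A_{st},\qquad D(A)=\sum_{s\le t}A_{st}.
\]
For $g\ge1$, call $A$ \emph{$g$-balanced} if each row sums to zero and $d_A(h)=0$ for $|h|<g$. The first condition removes $\alpha_i$ and $x_{i0}$. The second cancels every covariance between $u$ and $e$ at distances below $g$.

\begin{lemma}\label{l:bal}
Under Assumption A, if $A$ is $g$-balanced then
\[
|\E u_i'Ae_i|\le2r_0r(g)\max_h|d_A(h)|,\qquad
|\E u_i'Ax_i-\omega^2_{u,i}D(A)|\le r_0r(g)\sum_h|d_A(h)|.
\]
\end{lemma}

Our leading example uses two windows of length $M\le T/2$, namely $W_1=\{1,\ldots,M\}$ and $W_2=\{T-M+1,\ldots,T\}$. Let $\breve X_i$ be the mean of $x_{it}$ over $W_2$ less its mean over $W_1$, and define $\breve Y_i$ and $\breve e_i$ likewise. Set
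\begin{equation}\label{ldiv}
Z_i=(x_{iM}-x_{i0})+(x_{iT}-x_{i,T-M}),\qquad
\hat\beta_M=\frac{\sum_iZ_i\breve Y_i}{\sum_iZ_i\breve X_i}.
\end{equation}
Here $A=M^{-1}(1_{W_1}+1_{W_2})(1_{W_2}-1_{W_1})'$. The blocks $W_1\times W_1$ and $W_2\times W_2$ have opposite signs and cancel on every diagonal. The other two blocks pair dates at least $T-2M+1$ periods apart. Hence $A$ is $g$-balanced, with
\begin{equation}\label{ldfacts}
g=T-2M+1,\qquad D(A)=M,\qquad \max_h|d_A(h)|=1,\qquad \sum_h|d_A(h)|=2M .
\end{equation}
Longer windows give more signal and less noise. A longer gap between them gives less bias.

All our estimators have the form $\hat\beta=\sum_iP_i/\sum_iQ_i$, set to zero if the denominator vanishes. The White standard error is $\text{se}=\{\sum_i(P_i-\hat\beta Q_i)^2\}^{1/2}/|\sum_iQ_i|$.

\section{The Optimal Rate of Convergence}

Let $\mathcal P$ be the set of laws satisfying (\ref{model}) and Assumption A. Define
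\[
R_{NT}=\min_{K\in\{1,\ldots,T\}}\frac{N^{-1/2}+r(T-K)}{K},
\]
and let $K^*$ attain the minimum.

\begin{proposition}\label{p:rate}
\begin{itemize}
\item[a.] Suppose $T\ge2$ and $4r_0r(T/2)\le\sigma^2$, and let $M=\lceil K^*/4\rceil$. There is a constant $B$, depending only on $(p,q,\kappa,\sigma,r_0)$, such that for all $N$ and all $c>0$,
\[
\sup_{P\in\mathcal P}P\big(|\hat\beta_M-\beta|>cR_{NT}\big)\le B\,(c^{-2}+N^{-1/2}).
\]
\item[b.] For all $N$ and $T$, every estimator $\tilde\beta$, and all $0<c\le(1/\sigma-1/r_0)/2$,
\[
\sup_{P\in\mathcal P}P\big(|\tilde\beta-\beta|\ge cR_{NT}\big)\ge\tfrac12-c .
\]
This remains true if the shocks are normal and $\alpha_i=x_{i0}=0$ is known.
\end{itemize}
\end{proposition}

The condition in (a) holds for every $T$ above a threshold that does not involve $N$. The lower bound comes from outcomes that respond to $x$ only after a long delay, so that few observations reveal the response. Two cases illustrate the formula.
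\begin{itemize}
\item[i.] If $r(h)=r_0(1+h)^{-\vartheta}$ with $\vartheta>0$, then $R_{NT}\asymp(\sqrt NT)^{-1}+T^{-1-\vartheta}$. The rate $\sqrt NT$ is available exactly when $N=O(T^{2\vartheta})$. By (\ref{general}) in the Appendix, $M=\lceil T/4\rceil$ is rate optimal for every $\vartheta$, so $\vartheta$ need not be known.
\item[ii.] If $r(h)=r_0\varrho^h$ with $0<\varrho<1$, the rate $\sqrt NT$ is available as $T\to\infty$ exactly when $\limsup(\log N)/T<2\log(1/\varrho)$.
\end{itemize}

Inference needs no long-run variance estimate. Let $v_N=N^{-1}\sum_i\var(Z_i\breve e_i)$.

\begin{proposition}\label{p:clt}
Let Assumption A hold and $N\to\infty$, with $T$ and $M$ fixed or varying. Suppose that $\sqrt N\,r(T-2M+1)\to0$, $T/(NM)\to0$ and $\liminf v_N>0$. Then
\[
\sqrt NM\,\frac{\bar\omega_u^2}{\sqrt{v_N}}(\hat\beta_M-\beta)\dconv N(0,1),\qquad
\frac{\hat\beta_M-\beta}{\text{\rm se}}\dconv N(0,1).
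\]
If $T\to\infty$ and $M/T$ has a positive limit, then $v_N=4N^{-1}\sum_i\omega^2_{u,i}\omega^2_{e,i}+o(1)$.
\end{proposition}

With geometric decay and $M=\lceil T/4\rceil$, the two rate conditions hold whenever $\log N=o(T)$.

\section{The Optimal Asymptotic Variance}

Now let $N\to\infty$ and $T=T_N\to\infty$. The share of the sample that must be set aside for short-run dynamics is
\[
\theta=\inf\{a\in(0,1):\sqrt N\,r(aT)\to0\},
\]
with $\theta=1$ if there is no such $a$. The information that remains is
\begin{equation}\label{info}
\mathcal I(\theta)=\inf_{f,\psi}\int_0^1\!\!\int_0^1\big(1\{s\le t\}+f(s)+\psi(t-s)\big)^2\,ds\,dt ,
\end{equation}
where $f$ and $\psi$ are square integrable and $\psi=0$ outside $(-\theta,\theta)$. The three terms correspond to a change in $\beta$, in the fixed effects, and in the dynamics. The Appendix shows that
\begin{equation}\label{infobounds}
\mathcal I(0)=\frac16,\qquad \frac{(1-\theta)^2}{16}\le\mathcal I(\theta)\le\frac{(1-\theta)^2}{4}.
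\end{equation}

\paragraph{Assumption B:} For each $i$, (i) the $\epsilon_{it}$ are identically distributed over $t$; (ii) $\Omega_i\succeq\sigma^2I_2$.

\medskip

Let $\omega^2_{e\cdot u,i}=\omega^2_{e,i}-\omega_{ue,i}^2/\omega^2_{u,i}$, $J_i=\omega^2_{u,i}/\omega^2_{e\cdot u,i}$ and $\bar J=N^{-1}\sum_iJ_i$.

\subsection{An Efficient Scheme}

Efficiency requires replacing $e_{it}$ by $\lambda_i'z_{it}$, where $\lambda_i=\Omega_i^{-1}(0,1)'$. This removes the long-run correlation with $u_{it}$ and weights each unit by its precision. Estimating $N$ such vectors from short series would ordinarily cause an incidental parameter bias. We estimate them from \emph{rolling} windows. The weighted instrument is then itself stationary, and balance cancels this bias as well.

Suppose $\theta<1$. By a diagonal argument there are integers $g_0\ge1$ with $g_0/T\to\theta$ and $\sqrt Nr(g_0)\to0$. Choose integers $m\to\infty$ so slowly that $m^2/T\to0$ and $\sqrt{Nm}\,r(g_0)\to0$. Put
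\[
\eta=\{m^{-1/2}+r(\sqrt m)\}^{1-2/q},\qquad k=m^2+\lceil\eta T\rceil,\qquad g=g_0+3k .
\]
Then $\eta\to0$, $k/T\to0$ and $g/T\to\theta$. The estimator has three steps.
\begin{itemize}
\item[1.] Let $A^*$ be the Frobenius projection of the matrix $(1\{s\le t\})$ on the space of $g$-balanced matrices whose entries vanish unless $s,t>3k$.
\item[2.] Split the units into two halves. Let $\check\beta_i$ be the estimate (\ref{ldiv}), with $M=\lceil T/4\rceil$, from the half that excludes $i$. With $\check z_{it}=(u_{it},\,y_{it}-\check\beta_ix_{it})'$, define
\[
\xi_{iv}=\frac1{\sqrt{2m}}\sum_{l=0}^{m-1}(\check z_{i,v-l}-\check z_{i,v-m-l}),\qquad
\hat\Omega_{iv}=\frac1m\sum_{l=0}^{m-1}\xi_{i,v-2lm}\xi_{i,v-2lm}' .
\]
Let $\Pi(\hat\Omega_{iv})$ raise any eigenvalue below $\sigma^2$ to $\sigma^2$. Set $\hat\lambda_{iv}=\Pi(\hat\Omega_{iv})^{-1}(0,1)'$ and $\bar\lambda_{is}=k^{-1}\sum_{v=s-k+1}^s\hat\lambda_{iv}$. This uses only the dates in $(s-3k,s]$.
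\item[3.] Compute
\[
\hat\beta^*=\frac{\sum_i\sum_{s,t}A^*_{st}\,u_{is}\,\bar\lambda_{is}'(u_{it},y_{it})'}{\sum_i\sum_{s,t}A^*_{st}\,u_{is}\,\bar\lambda_{is}'(0,x_{it})'} .
\]
\end{itemize}

\subsection{The Efficiency Bound}

Consider a sequence of laws $P_N^0$ with normal shocks, slope $\beta_0$, coefficients $C^0_{ij}$ and $\alpha_i=x_{i0}=0$. Call it \emph{interior} if, for some $\varepsilon>0$, A.(ii) holds with $(1-\varepsilon)r$ in place of $r$, and $C^0_i(\zeta)C^0_i(\zeta)^*\succeq(1+\varepsilon)\sigma^2I_2$ for all $i$ and $|\zeta|=1$. Call $\tilde\beta$ \emph{regular at $P^0_N$ with variance $V$} if $\sqrt NT(\tilde\beta-\beta)\dconv N(0,V)$ along every sequence of laws that satisfies Assumptions A and B and has $|\beta-\beta_0|+\max_i\sum_j\|C_{ij}-C^0_{ij}\|\to0$.

\begin{proposition}\label{p:eff}
\begin{itemize}
\item[a.] If $\theta<1$, then along every sequence of laws satisfying Assumptions A and B,
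\[
\sqrt{\bar J\,\mathcal I(\theta)}\;\sqrt NT\,(\hat\beta^*-\beta)\dconv N(0,1),\qquad
\frac{\hat\beta^*-\beta}{\text{\rm se}}\dconv N(0,1).
\]
\item[b.] Let $P_N^0$ be interior with $\bar J\to J$. If an estimator is regular at $P_N^0$ with variance $V<\infty$, then $\theta<1$ and $V\ge1/\{J\,\mathcal I(\theta)\}$.
\end{itemize}
\end{proposition}

A regular estimator thus exists if and only if $\theta<1$, and $\hat\beta^*$ is then efficient. With polynomial decay, $\theta=0$ if $N=o(T^{2\vartheta})$ and $\theta=1$ otherwise. With geometric decay and $(\log N)/T$ convergent,
\[
\theta=\min\Big\{1,\ \lim\frac{\log N}{2T\log(1/\varrho)}\Big\}.
\]
The optimal variance is $6/J$ whenever $\log N=o(T)$, and it grows like $(1-\theta)^{-2}$ near the threshold.

For identical units, $6/J=6\omega^2_{e\cdot u}/\omega^2_u$ is the variance that \citet{kc} obtain for panel fully modified and dynamic least squares in long panels. The pooled Bewley estimator, in its model and range, has variance equal to the limit of $6N^{-1}\sum_i\omega^2_{u,i}\omega^2_{e\cdot u,i}/\bar\omega_u^4$. By the Cauchy--Schwarz inequality this is at least $6/J$, and it is generally larger when $\omega^2_{e\cdot u,i}$ varies across units. The constant 3 that \citet{ng} find for averaging is below 6 because their model has no fixed effects.

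\section{Roots Near Unity}

One attraction of time compression under strict exogeneity is that the persistence of the regressor need not be known. We would like to keep this feature along with the rate $\sqrt NT$. In the usual panel autoregression,
\begin{equation}\label{ltu}
y_{it}=\alpha_i+\beta x_{it}+e_{it},\qquad x_{it}=\mu_i+\rho x_{i,t-1}+u_{it},\qquad x_{i0}=0,
\end{equation}
endogeneity makes that impossible, even without serial correlation.

\begin{proposition}\label{p:ltu}
Consider the laws (\ref{ltu}) with $1-1/T\le\rho\le1$, with $(\alpha_i,\mu_i)$ independent of the shocks, and with $(u_{it},e_{it})$ i.i.d.\ centered normal with covariance eigenvalues in $[1/7,7/2]$. For all $N$, $T$ and every estimator $\tilde\beta$, one of these laws has
\[
P\Big(|\tilde\beta-\beta|\ge\frac1{4N^{1/4}T}\Big)\ge\frac38 .
\]
\end{proposition}

The proof joins two known effects. Endogeneity turns uncertainty about $\rho$ into uncertainty about $\beta$ \citep{elliott}. With incidental trends, $\rho$ can be told apart from one only at distance $N^{-1/4}T^{-1}$ \citep{mpp}.

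\section{Conclusion and Discussion}

With a suitable instrument, time compression gives the best possible rate for a long-run coefficient in the presence of fixed effects, endogeneity and heterogeneous dynamics. One cross-section regression suffices for the rate, and a weighted combination of such regressions attains the efficiency bound wherever it is finite.

The analysis has limits. It treats one regressor and independent units, whereas \citet{cps25} allow several long-run relations and stationary common factors. Balance relies on covariance stationarity of $(u_{it},e_{it})$. The tuning of $\hat\beta^*$ is asymptotic and uses the bound $r$, and we offer no finite-sample evidence. We have also not shown that the rate in Proposition \ref{p:ltu} is attainable.

\appendix
\section{Appendix}

We write $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_n$ for the $L^n$ norm. The symbol $\lesssim$ hides constants that depend only on $(p,q,\kappa,\sigma,r_0)$. We drop $i$ when a single unit is considered, and all bounds are uniform in $i$. For $h\ge0$, $\Gamma(h)=\E z_{t+h}z_t'=\sum_jC_{j+h}C_j'$, and $\Gamma(-h)=\Gamma(h)'$. Therefore
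\begin{equation}\label{tail}
\sum_{h\ge g}\|\Gamma(h)\|\le r_0r(g),\qquad g\ge0 .
\end{equation}

Two lower bounds use the standard two-point argument. If two laws have slopes at least $2\delta$ apart and Kullback--Leibler divergence KL, then by Pinsker's inequality one of them has
\begin{equation}\label{twopoint}
P(|\tilde\beta-\beta|\ge\delta)\ge\tfrac12\big(1-\sqrt{\text{KL}/2}\big).
\end{equation}

\subsection*{Proof of Lemma \ref{l:ls}}

Since $\tilde X_i=\sum_s\phi_su_{is}$, the limit of $\hat\beta-\beta$ is $\sigma_{ue}\sum_t\phi_tw(t)/(\sigma_u^2\sum_s\phi_s^2)$. Summing the identity $2\phi_tw(t)=\phi_t^2-\phi_{t+1}^2+w(t)^2$, with $\phi_{T+1}=0$, gives the formula. The first bound follows from $\phi_s^2\le T\sum_tw(t)^2$. The second follows from $0\le\phi_s\le\phi_1$. \hfill$\square$

\subsection*{Proof of Lemma \ref{l:bal}}

By stationarity and balance, $\E u'Ae=\sum_{|h|\ge g}d_A(h)\E u_0e_h$, and (\ref{tail}) gives the first bound. Let $F(h)=\sum_{j\le h}\E u_0u_j$. Then $\E u_s(x_t-x_0)=F(t-s)-F(-s)$. Zero row sums remove both $x_0$ and $F(-s)$, so $\E u'Ax=\sum_{|h|\ge g}d_A(h)F(h)$. For $|h|\ge g$, (\ref{tail}) gives $|F(h)-\omega_u^21\{h\ge0\}|\le r_0r(g)$. Finally, $\sum_{h\ge0}d_A(h)=D(A)$. \hfill$\square$

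\subsection*{Moments of Linear and Quadratic Forms}

Extend matrices by zero to arrays on $\mathbb Z^2$. Say that a sequence of arrays \emph{has limit kernel} $\mathcal A$ if the step function $(s,t)\mapsto A_{\lceil sT\rceil,\lceil tT\rceil}$ converges to $\mathcal A$ in $L^2(\mathbb R^2)$. Translation is continuous in $L^2$, so in that case $\|A_{\cdot+j,\cdot+l}-A\|_F=o(T)$ for fixed $j,l$. This norm is also at most $2\|A\|_F=O(T)$ for all $j,l$. Hence
\begin{equation}\label{shift}
\Big\|\sum_{j,l}c_{jl}A_{\cdot+j,\cdot+l}-A\sum_{j,l}c_{jl}\Big\|_F=o(T),
\end{equation}
uniformly over scalar or matrix coefficients $c_{jl}$ whose absolute sums are bounded and have uniformly vanishing tails.

\begin{lemma}\label{l:mom}
Let Assumption A hold, let $\|\lambda\|\lesssim1$, and put $Q=\sum_{s,t=1}^TA_{st}u_s\lambda'z_t$.
\begin{itemize}
\item[a.] $\|\sum_tw(t)\lambda'z_t\|_{2q}\lesssim\|w\|$, \ $\|Q-\E Q\|_q\lesssim\|A\|_F$, \ and \ $|\E Q|\lesssim\max_h|d_A(h)|$.
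\item[b.] If $A$ has bounded entries and limit kernel $\mathcal A$, then
\[
T^{-2}\var(Q)=\omega_u^2\,\lambda'\Omega\lambda\iint\mathcal A^2+\{(1,0)\Omega\lambda\}^2\iint\mathcal A(s,t)\mathcal A(t,s)\,ds\,dt+o(1).
\]
\end{itemize}
\end{lemma}

\paragraph{Proof.} For martingale differences $D_v$ and $n\ge2$, Burkholder's inequality gives $\|\sum_vD_v\|_n^2\le c_n\sum_v\|D_v\|_n^2$ \citep{burk}. The coefficients of $\sum_tw(t)\lambda'z_t$ on the $\epsilon_v$ have Euclidean norm $\lesssim\|w\|$, which proves the first bound. A centered quadratic form in $\sum_{v,v'}\epsilon_v'G_{vv'}\epsilon_{v'}$ is the sum of the martingale differences
\[
D_v=\epsilon_v'G_{vv}\epsilon_v-\tr\,G_{vv}+\epsilon_v'\sum_{v'<v}(G_{vv'}+G_{v'v}')\epsilon_{v'} .
\]
Applying the inequality to the inner sum and then to the outer sum bounds its $L^q$ norm by a multiple of $\|G\|_F$. For $Q$ we have $G_{vv'}=\sum_{j,l}A_{v+j,v'+l}C_j'(1,0)'\lambda'C_l$, so $\|G\|_F\lesssim\|A\|_F$. The bound on $\E Q$ follows from (\ref{tail}).

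For (b), let $c_1=C(1)'(1,0)'$ and $c_2=C(1)'\lambda$. By (\ref{shift}) and the bound just proved, $Q$ and $\sum A_{st}(c_1'\epsilon_s)(c_2'\epsilon_t)$ differ, after centering, by $o(T)$ in $L^2$. The variance of the latter is
\[
\|c_1\|^2\|c_2\|^2\sum_{s\ne t}A_{st}^2+(c_1'c_2)^2\sum_{s\ne t}A_{st}A_{ts}+O(T).
\]
Dividing by $T^2$ gives the result. \hfill$\square$

\subsection*{Proof of Proposition \ref{p:rate}}

\paragraph{Part (a).} Take any $M\le\lceil T/4\rceil$, so that $g=T-2M+1\ge\lfloor T/2\rfloor$. Let $S_i=Z_i\breve e_i$ and $H_i=Z_i\breve X_i/M$, with cross-section means $\bar S$ and $\bar H$. These do not involve $\alpha_i$ or $x_{i0}$, so they are independent over $i$. Also $M(\hat\beta_M-\beta)=\bar S/\bar H$.

Lemma \ref{l:mom} bounds the $L^{2q}$ norms of $Z_i$, $\breve e_i$ and $\breve X_i$ by multiples of $M^{1/2}$, $M^{-1/2}$ and $T^{1/2}$. With Lemma \ref{l:bal} and (\ref{ldfacts}),
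\begin{equation}\label{SH}
\|S_i\|_q\lesssim1,\qquad |\E S_i|\le2r_0r(g),\qquad \E H_i^2\lesssim T/M,\qquad |\E H_i-\omega^2_{u,i}|\le2r_0r(g).
\end{equation}
Thus $\E\bar H\ge\sigma^2/2$, $P(\bar H<\sigma^2/4)\lesssim T/(NM)$ and $\E\bar S^2\lesssim N^{-1}+r(g)^2$. By Markov's inequality,
\begin{equation}\label{general}
P\Big(|\hat\beta_M-\beta|>c\,\frac{N^{-1/2}+r(g)}{M}\Big)\lesssim\frac1{c^2}+\frac T{NM}.
\end{equation}
For $M=\lceil K^*/4\rceil$ we have $g\ge T-K^*$, so $\{N^{-1/2}+r(g)\}/M\le4R_{NT}$. Moreover $N^{-1/2}/K^*\le R_{NT}\le(1+r_0)/T$, which gives $T/(NM)\le4(1+r_0)N^{-1/2}$.

\paragraph{Part (b).} Write $R=R_{NT}$, $\delta=cR$, $n=\min\{T,\lfloor2/(\sqrt NR)\rfloor\}$ and $\ell=T-n$. Let $u_{it}$ and $v_{it}$ be independent $N(0,\sigma^2)$ variables, and let $\alpha_i=x_{i0}=0$. Define two laws by
\[
\beta=\pm\delta,\qquad e_{it}=v_{it}\mp\delta\sum_{j=0}^{\ell-1}u_{i,t-j}.
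\]

We first check A.(ii). For $0\le h<\ell$, the integer $K=T-h$ exceeds $2/(\sqrt NR)$, so $N^{-1/2}<RK/2$. Since $RK\le N^{-1/2}+r(h)$, it follows that $RK\le2r(h)$. The terms in $\delta$ therefore contribute at most
\[
\sigma\delta(\ell-h)\le2c\sigma r(h)\le(1-\sigma/r_0)\,r(h)
\]
to the tail from lag $h$, and they contribute nothing for $h\ge\ell$. The remaining term adds $\sigma$ at $h=0$ only. Both laws belong to $\mathcal P$.

Extend $x_{it}$ to negative dates through $\Delta x_{it}=u_{it}$. Then $y_{it}=\pm\delta x_{i,t-\ell}+v_{it}$. The observed regressors have the same distribution under both laws. Given them, $y_i$ is normal with mean $(\pm\delta x_{i,t-\ell}1\{t>\ell\})_{t\le T}$. Its covariance matrix is at least $\sigma^2I_T$ and does not depend on the sign. Hence
\[
\text{KL}\le\frac{N(2\delta)^2}{2\sigma^2}\sum_{j=1}^n\sigma^2j=N\delta^2n(n+1)\le2N\delta^2n^2\le8c^2,
\]
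and (\ref{twopoint}) completes the proof. \hfill$\square$

\subsection*{Proof of Proposition \ref{p:clt}}

The bounds (\ref{SH}) hold for every $M\le T/2$. They give $\sqrt N\,\E\bar S\to0$, $\bar H=\bar\omega_u^2+o_p(1)$ and $N^{-2}\sum_iH_i^2=o_p(1)$. Since $q>2$, Lyapunov's theorem gives $\sqrt N\bar S/\sqrt{v_N}\dconv N(0,1)$. This proves the first limit. When $\bar H>0$, the $t$ statistic is
\[
\sqrt N\bar S\Big/\Big\{N^{-1}\sum_i(S_i-H_i\bar S/\bar H)^2\Big\}^{1/2}.
\]
Here $(\bar S/\bar H)^2N^{-1}\sum_iH_i^2=o_p(1)$. Also $N^{-1}\sum_iS_i^2=v_N+o_p(1)$, because the $S_i^2$ are independent and uniformly integrable. The second limit follows.

For the last claim, apply Lemma \ref{l:mom}(b) to $MA$ with $\lambda=(0,1)'$. We have $\|A\|_F^2=4$, and $\tr A^2=0$ because $A$ has rank one and trace zero. \hfill$\square$

\subsection*{Proof of Equation (\ref{infobounds})}

For $\theta=0$, the best $f$ is $f(s)=-(1-s)$, which leaves $\int_0^1s(1-s)ds=1/6$. For the upper bound, take $f=-1/2$ and $\psi(h)=1/2-1\{h\ge0\}$ on $(-\theta,\theta)$.

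For the lower bound, let $\ell=(1-\theta)/2$, and let $w_1$ and $w_2$ be the indicators of $[0,\ell]$ and $[1-\ell,1]$. As in (\ref{ldfacts}), the kernel $(w_1+w_2)(s)\,(w_2-w_1)(t)$ is orthogonal to every admissible $f(s)+\psi(t-s)$. Its inner product with $1\{s\le t\}$ is $\ell^2$ and its squared norm is $4\ell^2$. The Cauchy--Schwarz inequality gives $\mathcal I(\theta)\ge\ell^2/4$. \hfill$\square$

\subsection*{Proof of Proposition \ref{p:eff}(a)}

Call a pair $(f,\psi)$ \emph{smooth} if both functions are continuous and $\psi$ has compact support in $(-\theta,\theta)$. By density, (\ref{info}) is also the infimum over smooth pairs.

\paragraph{Step 1: the matrix $A^*$.} We show that $|A^*_{st}|\le1$, that $D(A^*)=\|A^*\|_F^2$, and that $A^*$ has a limit kernel with squared norm $\mathcal I(\theta)$. The identity for $D(A^*)$ holds because $A^*$ is an orthogonal projection of $(1\{s\le t\})$.

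On the square $(3k,T]^2$, the orthogonal complement of the balanced matrices is spanned by the indicators of the rows and of the diagonals $|h|<g$. So $A^*$ is the array of least norm of the form $G(t-s)+f_T(s)$, where $G(h)=1\{h\ge0\}$ for $|h|\ge g$. The best $f_T$ subtracts row means, leaving the squared norm
\[
\frac1{2(T-3k)}\sum_{s,t,t'}\{G(t-s)-G(t'-s)\}^2 .
\]
Truncating $G$ to $[0,1]$ cannot increase this sum. We may thus take $0\le G\le1$ and $-1\le f_T\le0$, so $|A^*_{st}|\le1$.

Evaluating a smooth pair on the grid gives an admissible array for large $N$, because $g/T\to\theta$. Hence $\limsup T^{-2}\|A^*\|_F^2\le\mathcal I(\theta)$. The rescaled step functions of $f_T$ and of $G(h)-1\{h\ge0\}$ are bounded. Any subsequence therefore has a further subsequence along which they converge weakly to some $f$ and $\psi$, with $\psi=0$ almost everywhere outside $(-\theta,\theta)$.

Test the step function of $A^*$ against a continuous function, summing along rows for $f_T$ and along diagonals for $G$. This shows that it converges weakly in $L^2([0,1]^2)$ to $1\{s\le t\}+f(s)+\psi(t-s)$. This limit has squared norm at least $\mathcal I(\theta)$. By weak lower semicontinuity of the norm, it is the minimizing kernel in (\ref{info}), which is unique by strict convexity, and the norms converge. The convergence is therefore strong and holds along the whole sequence.

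\paragraph{Step 2: known weights.} We have $T(\hat\beta^*-\beta)=\bar S/\bar H$, where now
\[
S_i=\frac1T\sum_{s,t}A^*_{st}u_{is}\bar\lambda_{is}'z_{it},\qquad
H_i=\frac1{T^2}\sum_{s,t}A^*_{st}u_{is}\bar\lambda_{is}'(0,x_{it})' .
\]
Let $S_i^0$ and $H_i^0$ use $\lambda_i$ in place of $\bar\lambda_{is}$. Note that $(1,0)\Omega_i\lambda_i=0$ and $\lambda_i'\Omega_i\lambda_i=(0,1)\lambda_i=1/\omega^2_{e\cdot u,i}$. Note also that $\sum_tA^*_{st}x_t=\sum_j(\sum_{t\ge j}A^*_{st})u_j$, with coefficients bounded by $T$. Step 1, (\ref{tail}) and Lemmas \ref{l:bal} and \ref{l:mom} give
\begin{align*}
&\|S_i^0\|_q\lesssim1,\qquad |\E S^0_i|\lesssim r(g),\qquad \var(S_i^0)=J_i\,\mathcal I(\theta)+o(1),\\
&\|H_i^0\|_2\lesssim1,\qquad \E H_i^0=J_i\,\mathcal I(\theta)+o(1).
\end{align*}
The $J_i$ lie in $[\sigma^2/r_0^2,\,r_0^2/\sigma^2]$ and $\mathcal I(\theta)>0$. The argument for Proposition \ref{p:clt} now gives both limits with $(S_i^0,H_i^0)$ in place of $(S_i,H_i)$. It remains to prove
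\begin{equation}\label{replace}
\frac1{\sqrt N}\sum_i(S_i-S_i^0)=o_p(1),\qquad \frac1N\sum_i\{(S_i-S_i^0)^2+(H_i-H_i^0)^2\}=o_p(1).
\end{equation}

It suffices to treat one half of the units, conditionally on the shocks of the other half. By (\ref{general}), $T(\check\beta-\beta)=o_p(1)$. We may therefore regard $\check\beta$ as a constant with $|\check\beta-\beta|\le m^{-2}$. The summands in (\ref{replace}) are then independent.

\paragraph{Step 3: mean square error from the weights.} Let $\xi^\circ_v$ and $\hat\Omega^\circ_v$ be the statistics computed with $\check\beta=\beta$. The difference $\xi_v-\xi_v^\circ$ is a combination of $u_{v-2m+1},\ldots,u_v$ with coefficients of size at most $m^{-3/2}$. Lemma \ref{l:mom} gives $\|\xi^\circ_v\|_4\lesssim1$ and $\|\xi_v-\xi^\circ_v\|_4\lesssim m^{-1}$, so $\|\hat\Omega_v-\hat\Omega_v^\circ\|_2\lesssim m^{-1}$.

Each entry of $\hat\Omega^\circ_v$ is a quadratic form in two coordinates of $z$. Its matrix is $m^{-1}$ times an orthogonal projection of rank $m$. The proof of Lemma \ref{l:mom}(a) applies to any two coordinates, so the standard deviation is $\lesssim m^{-1/2}$. Further, $\E\hat\Omega^\circ_v=\sum_h\varphi(h)\Gamma(h)$, where $|\varphi|\le1$ and $\varphi(h)=1-3|h|/(2m)$ for $|h|\le m$. Splitting this sum at $|h|=\sqrt m$ yields
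\[
\|\hat\Omega_v-\Omega\|_2\lesssim m^{-1/2}+r(\sqrt m).
\]

The map $\Pi$ is the Frobenius projection on the convex set $\{\Omega\succeq\sigma^2I_2\}$, on which inversion is bounded and Lipschitz. Thus $\hat\lambda_v$ is a bounded Lipschitz function of $\hat\Omega_v$. With $1/q'=1/2-1/q$,
\[
\|\hat\lambda_v-\lambda\|_{q'}\lesssim\|\hat\lambda_v-\lambda\|_2^{2/q'}\lesssim\eta .
\]

Interchanging sums,
\[
S-S^0=\frac1{kT}\sum_v(\hat\lambda_v-\lambda)'U_v,\qquad U_v=\sum_{s=v}^{v+k-1}\sum_tA^*_{st}u_sz_t .
\]
There are at most $T$ values of $v$, and $\|U_v\|_q\lesssim\sqrt{kT}$ by Lemma \ref{l:mom}. H\"older's inequality gives $\|S-S^0\|_2\lesssim\eta\sqrt{T/k}\le\sqrt\eta$. The same argument with the bounded array $T^{-1}\sum_{t\ge j}A^*_{st}$ gives $\|H-H^0\|_2\lesssim\sqrt\eta$. This proves the second part of (\ref{replace}), and shows that the variance of the first part tends to zero.

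\paragraph{Step 4: bias from the weights.} We can write $\xi_v=\sum_{l=0}^{2m-1}B_lz_{v-l}$ with $\|B_l\|\lesssim m^{-1/2}$. This defines $\pi_s=u_s\bar\lambda_s$ for all integers $s$, and $(\pi_s,z_s)$ is stationary by B.(i). Let $\chi(h)=\E\pi_s'z_{s+h}$. Balance and $|d_{A^*}(h)|\le T$ give
\[
|\E S|\le\sum_{|h|\ge g}|\chi(h)| .
\]

We bound this sum by the coupling method of \citet{wu}. Let the superscript $(j)$ indicate that $\epsilon_{s-j}$ is replaced by an independent copy. Put $\Delta_j=\|\pi_s-\pi_s^{(j)}\|_{4/3}$, and set $C_j=0$ for $j<0$. By H\"older's inequality,
\begin{align*}
\Delta_j&\lesssim\|C_j\|+\|\bar\lambda_s-\bar\lambda_s^{(j)}\|_2,\\
\|\xi_v\xi_v'-\xi_v^{(j)}\xi_v^{(j)\prime}\|_2&\lesssim\|\xi_v-\xi_v^{(j)}\|_4\lesssim m^{-1/2}\sum_{l=0}^{2m-1}\|C_{j-(s-v)-l}\| .
\end{align*}
Now $\bar\lambda_s$ is an average of Lipschitz functions of averages of the $\xi_v\xi_v'$, and it involves only dates in $(s-3k,s]$. Hence $\Delta_j\le\sum_{l=0}^{3k}c_l\|C_{j-l}\|$, for constants $c_l\ge0$ with $\sum_lc_l\lesssim\sqrt m$. It follows that
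\[
\sum_{j\ge0}\Delta_j\lesssim\sqrt m,\qquad \sum_{j\ge g}\Delta_j\lesssim\sqrt m\,r(g_0).
\]

Because $\pi_s^{(j)}$ is independent of $\epsilon_{s-j}$, we have $|\E\pi_s'C_l\epsilon_{s-j}|\lesssim\Delta_j\|C_l\|$, and this expectation is zero for $j<0$. Therefore $|\chi(h)|\lesssim\sum_{j,l\ge0,\,l-j=h}\Delta_j\|C_l\|$. If $|l-j|\ge g$, then $j\ge g$ or $l\ge g$. So $|\E S|\lesssim\sqrt m\,r(g_0)=o(N^{-1/2})$. The same bound holds for $\E S^0$, and (\ref{replace}) follows. \hfill$\square$

\subsection*{Proof of Proposition \ref{p:eff}(b)}

Fix a smooth pair $(f,\psi)$; constants below may depend on it. Let $\mathcal A(s,t)=1\{s\le t\}+f(s)+\psi(t-s)$, and $A_{st}=\mathcal A(s/T,t/T)$ for $1\le s,t\le T$.

\paragraph{Step 1: a nearby law.} For a unit under $P_N^0$, let $b=\omega_{ue}/\omega_u^2$ and $e_t^+=e_t-bu_t$. Put $\nu_{1t}=(1,0)C^0(1)\epsilon_t$ and $\nu_{2t}=(-b,1)C^0(1)\epsilon_t$. The processes $(u_t,e_t^+)$ and $(\nu_{1t},\nu_{2t})$ both have long-run covariance matrix $\text{diag}(\omega_u^2,\omega^2_{e\cdot u})$. This is also the long-run covariance between them.

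With $\tau>0$ and $\delta=\tau/(\sqrt NT)$, define
\[
u_t^\delta=u_t+\delta J_i\sum_{j\ge1}\psi(-j/T)\,\nu_{2,t-j},\qquad
e_t^\delta=e_t^++bu_t^\delta+\delta\sum_{j\ge0}\psi(j/T)\,\nu_{1,t-j}.
\]
Let $P_N^\delta$ have these disturbances, slope $\beta_0+\delta$, $x_{i0}=0$ and $\alpha_i=\delta\sum_{s=1}^Tf(s/T)u^\delta_{is}$.

If $\theta=0$, then $\psi=0$ and the dynamics are unchanged. Otherwise choose $a\in(0,\theta)$ such that $[-a,a]$ contains the support of $\psi$. By the definition of $\theta$, $\sqrt Nr(aT)$ is bounded away from zero along a subsequence. The added coefficients sit at lags at most $aT$ and have total norm $O(\tau/\sqrt N)$. For a small fixed $\tau$, this is at most $\varepsilon r(aT)$ along the subsequence. As $P^0_N$ is interior, Assumptions A and B hold there for large $N$. We work along this subsequence and use $P^0_N$ elsewhere.

\paragraph{Step 2: its covariance matrix.} The data for a unit are in one-to-one correspondence with the vector that stacks $(\Delta x_t)_{t\le T}$ on $(y_t-\beta_0x_t-b\Delta x_t)_{t\le T}$. Under $P_N^\delta$, the two blocks have entries
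\[
u_t^\delta\qquad\text{and}\qquad
e_t^++\delta\sum_{j\ge0}\psi(j/T)\,\nu_{1,t-j}+\delta\sum_{s=1}^T\{1\{s\le t\}+f(s/T)\}u_s^\delta .
\]
This vector equals $(L_0+\delta L_1+\delta^2L_2)\epsilon$ for linear maps with $\|L_0\|=O(1)$, $\|L_1\|_F=O(T)$ and $\|L_2\|_F=O(T^2)$. It is centered normal. Its covariance is $\Sigma_0+\delta\Sigma_1$ up to $O(1/N)$ in Frobenius norm, where $\Sigma_0=L_0L_0'$ and $\Sigma_1=L_1L_0'+L_0L_1'$.

Each block of $\Sigma_1$ is a sum of convolutions of an array that has a limit kernel with a cross-covariance sequence of the four processes in Step 1. By (\ref{shift}), each such sequence can be replaced by its sum, the long-run covariance, at a cost of $o(T)$ in Frobenius norm. The diagonal blocks then vanish. Entry $(s,t)$ of the upper right block becomes
\[
\psi\Big(\frac{t-s}T\Big)\big[J_i\omega^2_{e\cdot u}1\{t<s\}+\omega_u^21\{t\ge s\}\big]+\omega_u^2\{1\{s\le t\}+f(s/T)\}=\omega_u^2A_{st}.
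\]
Let
\[
X=\begin{pmatrix}0&A\\ J_iA'&0\end{pmatrix}.
\]
Applying (\ref{shift}) to $\Sigma_0X$ gives the same approximation, so $\|\Sigma_1-\Sigma_0X\|_F=o(T)$. The lower bound on the spectral density gives $\|\Sigma_0^{-1}\|=O(1)$. Hence $\|\Sigma_0^{-1}\Sigma_1-X\|_F=o(T)$.

\paragraph{Step 3: the information inequality.} Let $\Sigma_\delta$ be the exact covariance and $\Xi=\Sigma_0^{-1}(\Sigma_\delta-\Sigma_0)$. Then $\|\Xi\|_F=O(N^{-1/2})$ and $\|\Xi-\delta X\|_F=o(N^{-1/2})$. Unit $i$ contributes
\[
\tfrac12\{\tr\,\Xi-\log\det(I+\Xi)\}=\tfrac14\delta^2\,\tr X^2+o(1/N)=\frac{\tau^2}{2N}\Big(J_i\iint\mathcal A^2+o(1)\Big)
\]
to the divergence of $P_N^\delta$ from $P_N^0$. The total tends to $\frac12\tau^2J\iint\mathcal A^2$.

By regularity, $\sqrt NT(\tilde\beta-\beta_0)$ converges to $N(\tau,V)$ under $P_N^\delta$ and to $N(0,V)$ under $P_N^0$. The divergence does not increase under measurable maps, and it is jointly lower semicontinuous under weak convergence \citep[Lemma 1.4.3]{de}. Therefore $V>0$ and
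\[
\frac{\tau^2}{2V}\le\frac{\tau^2}2J\iint\mathcal A^2 .
\]
Taking the infimum over smooth pairs gives $VJ\,\mathcal I(\theta)\ge1$. Since $\mathcal I(1)=0$, this also forces $\theta<1$. \hfill$\square$

\subsection*{Proof of Proposition \ref{p:ltu}}

Under both of the laws below, $y_{it}=\Delta x_{it}+v_{it}$, where the $v_{it}$ are independent $N(0,1)$ variables that are independent of $x$. Under the first, $\rho=1$, $\mu_i=0$ and $u_{it}\sim N(0,1)$. Then $\beta=\alpha_i=0$ and $e_{it}=u_{it}+v_{it}$.

Under the second, let $\varepsilon=1/(2N^{1/4}T)$, $\rho=1-\varepsilon$, $u_{it}\sim N(0,\rho)$ and $\mu_i\sim N(0,\rho\varepsilon)$, all independent. Since $\Delta x_{it}=(-\varepsilon x_{it}+\mu_i+u_{it})/\rho$, model (\ref{ltu}) holds with
\[
\beta=-\varepsilon/\rho,\qquad \alpha_i=\mu_i/\rho,\qquad e_{it}=u_{it}/\rho+v_{it}.
\]
In both cases the covariance matrix of $(u_{it},e_{it})$ has determinant $\rho\ge1/2$ and trace at most $7/2$. Its eigenvalues are thus in the stated range.

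The law of $y$ given $x$ is the same in both cases, so only the laws of $\Delta x$ matter. Under the first, its covariance matrix is $I_T$. Under the second, $\Delta x_t=\rho^{t-1}\mu+u_t-\varepsilon\sum_{j=1}^{t-1}\rho^{t-1-j}u_j$. With $c_{st}=\varepsilon^2\sum_{j=1}^{s-1}\rho^{s+t-2-2j}\in[0,T\varepsilon^2]$ for $s\le t$, the covariance matrix $\Sigma$ has entries
\begin{align*}
\Sigma_{st}&=\rho\{c_{st}-\varepsilon\rho^{t-s-1}(1-\rho^{2s-1})\}\qquad(s<t),\\
\Sigma_{tt}&=1-\varepsilon^2+\rho\{c_{tt}-\varepsilon(1-\rho^{2t-2})\}.
\end{align*}
As $1-\rho^n\le n\varepsilon$, every entry of $\Sigma-I_T$ is at most $2T\varepsilon^2$ in absolute value. So $\|\Sigma-I_T\|_F\le2T^2\varepsilon^2=1/(2\sqrt N)$. Using $x-\log(1+x)\le x^2$ for $|x|\le1/2$,
\[
\text{KL}\le\frac N2\|\Sigma-I_T\|_F^2\le\frac18 .
\]
The two slopes are at least $\varepsilon$ apart, and (\ref{twopoint}) gives the result. \hfill$\square$

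\end{document}
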